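# Stability line of a dipolar Bose-Einstein condensate in a thin shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find in closed form where a dipolar Bose-Einstein condensate (BEC) in a thin spherical shell loses stability, working from the three-dimensional Gross-Pitaevskii equation without an ansatz. Let $R$ be the radius of the shell and $\ell$ its thickness. Near the stability line the atoms form an equatorial belt of width $\sim(\ell R^2)^{1/3}$, whose profile is the cosine transform of an Airy function. We prove that the belt is metastable down to a critical scattering length $a_c$ and dynamically unstable just below it, where
$$1-a_c/a_{dd}\simeq4.455\,(\ell/R)^{2/3}(R/Na_{dd})^{1/5}.$$
The formula is asymptotically exact for $1\ll Na_{dd}/R\le(R/\ell)^{1/8}$. The unstable mode is an angular roton, and we determine its azimuthal number. The same line marks the energetic roton instability of a vortex state.

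## I. Introduction

Experiments on $^7$Li showed that a trap can hold an attractive BEC in a metastable state if the atom number $N$ is small [1]. For dipolar atoms the limit also depends on the shape of the trap and on the ratio of the scattering length $a$ to the dipolar length $a_{dd}$ [2]. The Gross-Pitaevskii (GP) energy has a unique ground state for $a\ge a_{dd}$ and is unbounded below for $a<a_{dd}$ [3]. In the second case weak harmonic traps still support local minima [4]. Such states are often lost through the softening of a radial or angular roton [5,6].

Shell-shaped gases have now been made in microgravity [7] and with immiscible mixtures [8]. Adhikari [9] computed the stability line and the anisotropic density of a dipolar BEC in a shell numerically, for one radius and one trap strength. Diniz et al. [10] studied the accumulation of atoms at the equator variationally. Their flat-strip estimate of the belt width diverges as $a\to a_{dd}$, where curvature becomes essential. Later work has treated gravity [11], ring supersolids stabilized by quantum fluctuations [12], the hollowing of thick shells [13], and Gaussian trial solitons on a sphere [14]. To our knowledge, no formula for the stability line has been derived.

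In this paper we prove that the line is
$$
1-\frac{a_c}{a_{dd}}=[1+o(1)]\,\frac{15}{4}\Big(\frac{\pi\ell^2}{2R^2}\Big)^{1/3}\Big(\frac{\pi\,\mathrm{Ai}(0)\,R}{Na_{dd}}\Big)^{1/5}\tag{1}
$$
as $Na_{dd}/R\to\infty$ with $Na_{dd}/R\le(R/\ell)^{1/8}$. Stability is tested against all three-dimensional perturbations. We also obtain the density profile and the azimuthal number of the soft mode.

Several ingredients are known. These are the long-wave kernel of a flat layer with tilted dipoles [15], the separation of normal and tangential contributions in thin-shell magnetostatics [16], and the Airy spectrum of the massless relativistic oscillator [17].

Section II introduces the model and states the result. Section III proves it and then treats the vortex state. Section IV gives a summary and the limits of the analysis.

## II. Analytical Consideration

The trap is $\frac12M\omega^2(r-R)^2$ and the dipoles point along $z$. Lengths are in units of $\ell=\sqrt{\hbar/M\omega}$ and energies in units of $\hbar\omega$. For $\rho=|\phi|^2$ with $\int\rho=1$, the GP energy is
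$$
E[\phi]=\langle\phi,H_0\phi\rangle+\tfrac12\langle\rho,K\rho\rangle,\qquad H_0=-\tfrac12\nabla^2+\tfrac12(r-R)^2 .\tag{2}
$$
Contact and dipolar interactions combine into
$$
K=B(P-\gamma),\qquad B=12\pi Na_{dd},\qquad \gamma=\tfrac13(1-a/a_{dd}),\tag{3}
$$
where $P$ is multiplication by $k_z^2/k^2$ in Fourier space. We use the scales
$$
\Lambda=\frac{Na_{dd}}R,\quad w=\Big(\frac\pi2\Big)^{1/6}R^{2/3},\quad \lambda=\frac{w^2}{R^2},\quad \sigma=\frac\gamma\lambda,\quad n_*=\frac1{2\pi Rw},\quad \mathcal E=\frac{3\Lambda}{w^2}.\tag{4}
$$

We first describe the mechanism informally. Let $X\simeq z/w$, $p=-i\partial_X$ and $\kappa=|m|\sqrt\lambda$. A density wave with azimuthal number $m$ near the equator has interaction operator $\mathcal K_\kappa-\sigma$, where
$$
\mathcal K_\kappa=X^2+\frac{p^2}{\sqrt{p^2+\kappa^2}} .\tag{5}
$$
The first term comes from the tilt of the surface and the second from the long-range field. The lowest eigenvalue of $\mathcal K_0=X^2+|p|$ is $1.0188\ldots$, the modulus of the first zero of $\mathrm{Ai}'$ [17]. The equilibrium condition $(\mathcal K_0-\sigma)\nu=\text{const}$ is solved by
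$$
\nu_\sigma(X)=\frac1{\pi\,\mathrm{Ai}(-\sigma)}\int_0^\infty \mathrm{Ai}(p-\sigma)\cos(pX)\,dp .\tag{6}
$$

For large $\kappa$, the operator $\mathcal K_\kappa$ is a harmonic oscillator with lowest eigenvalue $\kappa^{-1/2}$. Adding the kinetic energy of the wave gives
$$
\frac{\kappa^2}{4\Lambda'}+\kappa^{-1/2},\qquad \Lambda'=3\Lambda\nu_0(0)=\frac{\Lambda}{\pi\,\mathrm{Ai}(0)} .\tag{7}
$$
This expression has a unique minimum $\sigma_c$, attained at $\kappa_c$:
$$
\sigma_c=\tfrac54\Lambda'^{-1/5},\qquad \kappa_c=\Lambda'^{2/5},\qquad m_c=\kappa_c/\sqrt\lambda\simeq0.888\,\Lambda^{2/5}R^{1/3}.\tag{8}
$$

To state the result precisely, let $E_0$ be the lowest eigenvalue of $H_0$ and put $e[v]=\langle v,(H_0-E_0)v\rangle$. A *belt state* is a minimizer of $E$ among normalized axially symmetric $\phi$ with $e[\phi]\le\mathcal E$.

**Theorem.** For every $\delta\in(0,1)$ there is a $\Lambda_0$ such that the following holds whenever $\Lambda_0\le\Lambda\le R^{1/8}$ and $0\le\sigma\le1$.

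1. The belt state exists and is unique up to a constant phase. It is a nodeless stationary solution of the GP equation, depends continuously on $a$, and is the ground state at $a=a_{dd}$. Its column density $n_\phi=\int\rho\,(r/R)^2dr$ satisfies $|n_\phi/n_*-\nu_\sigma(z/w)|\le\delta$ on the part $|z|\le R/2$ of the sphere $r=R$.
2. If $\sigma\le(1-\delta)\sigma_c$, it is a strict local minimum of $E$, up to phase, among all normalized states. All its Bogoliubov frequencies are real.
3. If $\sigma\ge(1+\delta)\sigma_c$, it has an exponentially growing Bogoliubov mode with azimuthal number $\lceil m_c\rceil$.

Moreover, if $\Lambda\to\infty$ in this range and $\sigma/\sigma_c\to1$, every growing mode has $|m|/m_c\to1$.

Since $1-a/a_{dd}=3\lambda\sigma$, this gives Eq. (1). Solved for the atom number, it reads
$$N_c\simeq1.76\times10^3\,\frac{\ell}{a_{dd}}\Big(\frac\ell R\Big)^{7/3}\Big(1-\frac a{a_{dd}}\Big)^{-5}.$$
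In this regime a larger shell therefore holds fewer atoms.

The shell of Ref. [9] has $R/\ell\simeq21$, and its coupling $g_{dd}=100$ corresponds to $\Lambda\simeq3.3$. These values lie outside the proven range. Taken at face value, Eq. (1) gives a critical contact coupling $g\simeq230$, which is compatible with the stable state found there at $g=300$.

For a positive stationary state with chemical potential $\mu$, put $W=K\rho$, $L_-=H_0+W-\mu$ and $L_+=L_-+2\phi K\phi$. A perturbation $u_1+iu_2$ evolves by $\dot u_1=L_-u_2$ and $\dot u_2=-L_+u_1$. The second variation of the energy is $2Q(u_1)+\langle u_2,L_-u_2\rangle$, where
$$
Q(u)=\tfrac12\mathcal L+\langle\phi u,K\phi u\rangle,\qquad \mathcal L=\langle u,L_-u\rangle=\tfrac12\int\rho\,|\nabla(u/\phi)|^2 .\tag{9}
$$
The form $Q$ does not couple different azimuthal numbers.

## III. Asymptotic Calculation

It suffices to argue along any sequence of parameters with $\Lambda\to\infty$, $\Lambda\le R^{1/8}$ and $0\le\sigma\le1$. The letters $C$ and $c$ denote positive absolute constants. We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ when this holds both ways. Unmarked norms are $L^2$ norms.

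Set $\zeta=\Lambda R^{-1/6}$, $F=R^{-7/12}$ and $c_0=(2\pi)^{-1/2}$. Then
$$
\begin{gathered}
\mathcal E=c_0B\lambda n_*,\qquad 2c_0\lambda w=1,\qquad BF^2\asymp\zeta,\qquad \mathcal E\asymp\zeta F^2,\\
\lambda^{1/4}\lesssim\zeta\le R^{-1/24},\qquad \zeta\Lambda^{3/10}\to0 .
\end{gathered}\tag{10}
$$

### A. Dipolar energy of a thin layer

Let $S$ be the sphere $r=R$, let $t=z/r$, and let $s$ and $\theta$ be the distance from the axis and the azimuth. Write $d^3r=d\xi\,dS$ with $d\xi=(r/R)^2dr$.

Let $\chi(r)>0$ be the ground state of $H_0$, normalized by $\int\chi^2d\xi=1$. The function $r\chi/R$ is the ground state of a harmonic oscillator with a wall at distance $R$. Hence $\chi$ has uniformly Gaussian tails, the radial gap is at least $1/2$, and $\int\chi^4d\xi=c_0+O(1/R)$.

Any $v$ splits as $v=\alpha_v\chi+v_\perp$, where $\alpha_v=\int\chi v\,d\xi$ is a function on $S$. The radial gap and the Cauchy–Schwarz inequality give
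$$
\|\nabla\alpha_v\|^2+\|v_\perp\|_{H^1}^2+\|(r-R)v_\perp\|^2\lesssim e[v].\tag{11}
$$

We use the Mercator coordinate $X$, defined by $t=\tanh\beta$ and $\beta=\sqrt\lambda X$. To a function $n$ on $S$ with azimuthal number $m$ we associate $j(X)$ through $n=n_*\cosh^2\!\beta\;j(X)e^{im\theta}$. Then
$$
\|tn\|^2=n_*\|j\sinh\beta\|^2,\qquad \|n\|^2=n_*\|j\|^2+\|tn\|^2,\tag{12}
$$
and $\int n\,dS=\int j\,dX$ when $m=0$.

**Lemma 1.** Let $\eta=n\chi^2+\eta_1$ with $n\in H^1(S)$ of azimuthal number $m$, and put $\Delta=\|\eta_1\|^2+\|\nabla n\|^2$. For $\zeta\le\varepsilon\le c$,
$$
\langle\eta,K\eta\rangle\ge\mathcal E\Big\{(1-C\varepsilon)\langle j,\mathcal K_\kappa j\rangle-[(1+C\varepsilon)\sigma+C\zeta]\|j\|^2\Big\}+\varepsilon B\|tn\|^2-\frac{CB\Delta}\varepsilon .\tag{13}
$$
If $j$ is real, smooth and supported in $|\beta|\le1$, then also
$$
\langle\eta,K\eta\rangle\le\mathcal E\Big\{(1+C\varepsilon)\big(\lambda^{-1}\|j\sinh\beta\|^2+T\big)-[(1-C\varepsilon)\sigma-C\zeta]\|j\|^2\Big\}+\frac{CB\Delta}\varepsilon .\tag{14}
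$$
Here $T=\kappa^{-1}\int j'^2\cosh\beta\,dX$ for $m\neq0$, and $T=\langle j,|p|j\rangle+C\zeta\int[j^2+(1+X^2)j'^2]\,dX$ for $m=0$.

*Proof.* We have $\langle\eta,P\eta\rangle=\|\Pi(\hat{\mathbf z}\eta)\|^2$, where $\Pi$ projects onto gradient fields. Split $\hat{\mathbf z}n\chi^2=\mathbf M_1+\mathbf M_2$ into the radial part $\mathbf M_1=tn\chi^2\hat{\mathbf r}$ and the tangential part $\mathbf M_2$.

*Radial part.* Let $G$ be constant on $|r-R|\le1/\varepsilon$ and zero elsewhere, with $\int G\,dr=\int\chi^2dr$. Put $h(r)=\int_0^r(\chi^2-G)\,dr'$. Then
$$\|(1-\Pi)\mathbf M_1\|^2\le\|\mathbf M_1-\nabla(tnh)\|^2\lesssim\varepsilon\|tn\|^2+\varepsilon^{-1}\|\nabla(tn)\|^2 ,$$
while $\|\mathbf M_1\|^2=[c_0+O(1/R)]\|tn\|^2$.

*Tangential part.* We have $\nabla\cdot\mathbf M_2=(R/r)\chi^2q$, where $q=R^{-1}\partial_t[(1-t^2)n]$ satisfies $\|q\|\lesssim\|\nabla n\|+\|n\|/R$. Expand $q$ in orthonormal spherical harmonics on $S$, with coefficients $q_l$. The radial Green function is $g_l=r_<^l/[(2l+1)r_>^{l+1}]$, and
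$$|(2l+1)g_l-1/r_>|\le l|r-r'|/r_>^2,\qquad|\partial_rg_l|\le1/(rr').$$
These two bounds give, respectively,
$$\|\Pi\mathbf M_2\|^2=\sum_l|q_l|^2\!\iint g_l\,rr'\chi^2(r)\chi^2(r')\,dr\,dr'=\mathcal S+O(\|q\|^2),\qquad \mathcal S=\sum_l\frac{R|q_l|^2}{2l+1},$$
and $|\langle\mathbf M_1,\Pi\mathbf M_2\rangle|\lesssim\|tn\|\,\|q\|$. Altogether,
$$
\big|\langle n\chi^2,Pn\chi^2\rangle-c_0\|tn\|^2-\mathcal S\big|\lesssim\varepsilon\|tn\|^2+\varepsilon^{-1}\big(\|\nabla n\|^2+R^{-2}\|n\|^2\big).\tag{15}
$$

*The surface term.* Note that $\mathcal S=\frac12\langle q,(-\nabla_S^2+1/4R^2)^{-1/2}q\rangle$. Writing the inverse square root as an integral of resolvents and passing to $X$, we get
$$
\mathcal S=c_0\lambda n_*\frac2\pi\int_0^\infty I_\tau\,d\tau,\tag{16}
$$
$$
I_\tau=\sup_\psi\int\Big\{2\,\mathrm{Re}\,\bar j'\psi-|\psi'|^2-\big[\kappa^2+(\tau^2+\tfrac\lambda4)\,\mathrm{sech}^2\beta\big]|\psi|^2\Big\}dX .
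$$
Replacing $\mathrm{sech}^2\beta$ by $1$ lowers $I_\tau$. The symbol $p^2/\sqrt{p^2+\kappa^2}$ is 1-Lipschitz in $\kappa$, and $\sinh^2\beta\ge\lambda X^2$. Hence
$$c_0\|tn\|^2+\mathcal S\ge c_0\lambda n_*\langle j,(\mathcal K_\kappa-\sqrt\lambda)j\rangle .$$

For the upper bound with $m\ne0$, drop $|\psi'|^2$ and $\lambda/4$ from $I_\tau$. Integration over $\tau$ gives $\mathcal S\le c_0\lambda n_*T$.

For $m=0$, any splitting $j'=J'+H$ into decaying functions gives $I_\tau\le\|J\|^2+\tau^{-2}\|H\cosh\beta\|^2$. For $\tau\le\lambda^{1/4}$ take $J=j$ and $H=0$. For larger $\tau$ take $J=p^2(p^2+\tau^2)^{-1}j$ and $H=\frac\tau2e^{-\tau|X|}*j'$. Then
$$I_\tau\le\Big\langle j,\frac{p^2}{p^2+\tau^2}j\Big\rangle+\tau^{-2}\|H\sinh\beta\|^2 .$$
Jensen's inequality gives $\|H\sinh\beta\|^2\lesssim\lambda\int(X^2+\tau^{-2})j'^2$. After integration over $\tau$ the errors are of order $\lambda^{1/4}\lesssim\zeta$, so again $\mathcal S\le c_0\lambda n_*T$.

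Finally, both $\langle\eta,P\eta\rangle^{1/2}$ and $\|\eta\|$ are seminorms bounded by $\|\eta\|$. We remove $\eta_1$ from each using $\big|\|x+y\|^2-\|x\|^2\big|\le\varepsilon\|x\|^2+2\|y\|^2/\varepsilon$. Equations (10), (12) and (15) then give (13) and (14). The term $\varepsilon B\|tn\|^2$ in (13) is retained by enlarging $C$. ∎

### B. Density of the normal BEC

*The profile.* The Fourier transform of $\nu_\sigma$ is $\mathrm{Ai}(|p|-\sigma)/\mathrm{Ai}(-\sigma)>0$. Thus $\int\nu_\sigma=1$, $\nu_\sigma\le\nu_\sigma(0)$, and
$$(\mathcal K_0-\sigma)\nu_\sigma=\mu_\sigma,\qquad\mu_\sigma=-\frac{\mathrm{Ai}'(-\sigma)}{\pi\,\mathrm{Ai}(-\sigma)}\ge c .$$
Two integrations by parts give $|\nu_\sigma|+|\nu_\sigma'|\lesssim(1+X^2)^{-1}$, and also
$$\pi\,\mathrm{Ai}(0)X^2\nu_0=\int_0^\infty p\,\mathrm{Ai}(p)(1-\cos pX)\,dp .$$
The last integral is positive for $X\ne0$ and has a positive limit at infinity.

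The semigroup of $\mathcal K_0$ preserves positivity, because that of $|p|$ does. Therefore $\nu_\sigma/\mu_\sigma-\nu_0/\mu_0=\sigma(\mathcal K_0-\sigma)^{-1}\nu_0/\mu_0\ge0$, and $\nu_\sigma\asymp(1+X^2)^{-1}$.

For real $j$ with $\int j=Z$, completing the square gives
$$
\langle j,(\mathcal K_0-\sigma)j\rangle=Z^2\mu_\sigma+\langle j_1,(\mathcal K_0-\sigma)j_1\rangle,\qquad j_1=j-Z\nu_\sigma .\tag{17}
$$
Since $\sigma\le1<1.0188$, we also have $\mathcal K_0-\sigma\ge c\mathcal K_0$.

*Lower bound on the energy.* Let $\phi\ge0$ be normalized and axially symmetric, with $e=e[\phi]\le\mathcal E$, and put $\alpha=\alpha_\phi$. At some point with $|t|\le\frac12$ we have $\alpha\lesssim1/R$. Also $2\pi\int(\partial_\beta\alpha)^2d\beta=\|\nabla\alpha\|^2\lesssim e$. Hence
$$\alpha^2\lesssim R^{-2}+e\ln R=o(F^2)\qquad\text{wherever }s\ge1\text{ on }S.$$
So $(\alpha-F)_+$ is supported in two polar caps of unit radius.

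Put $\bar\alpha=\min(\alpha,F)$ and $\phi_1=\phi-\bar\alpha\chi$. The Poincaré inequality on the caps and (11) give $\|\phi_1\|_{H^1}^2\lesssim e$. Take $n=\bar\alpha^2$ and $\eta_1=\rho-n\chi^2=2\bar\alpha\chi\phi_1+\phi_1^2$. Then
$$
\Delta\lesssim F^2e+e^2,\qquad B\Delta\lesssim\zeta e,\qquad \int j=\|\bar\alpha\chi\|^2=1+O(\zeta).\tag{18}
$$
Apply (13) with $\varepsilon$ a sufficiently large multiple of $\zeta$, and use (17). This gives
$$
E[\phi]-E_0\ge\tfrac12e+\mathcal E\big[\tfrac12\mu_\sigma-C\zeta+c\langle j_1,\mathcal K_0j_1\rangle\big]+c\zeta B\|tn\|^2 .\tag{19}
$$

*Upper bound on the energy.* Multiply $\nu_\sigma$ by the square of a smooth cutoff that equals $1$ for $|\beta|\le\frac12$ and $0$ for $|\beta|\ge1$, and normalize it. Call the result $j$ and take $\phi=\sqrt n\,\chi$.

The decay of $\nu_\sigma$ shows that $\langle j_1,\mathcal K_0j_1\rangle$ and $\int(\lambda^{-1}\sinh^2\beta-X^2)j^2$ are $O(\sqrt\lambda)$. It also gives $e[\phi]\lesssim w^{-2}\asymp\mathcal E/\Lambda$ and $B\Delta\lesssim\lambda\mathcal E$. Equation (14) with $\varepsilon=\zeta$ then yields
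$$
E[\phi]-E_0\le\mathcal E\big[\tfrac12\mu_\sigma+C(\zeta+1/\Lambda)\big].\tag{20}
$$

*The minimizer.* The form domain of $H_0$ embeds compactly in $L^2\cap L^4$, so a minimizer exists. Replacing it by its modulus does not raise the energy. From (19) and (20), the modulus $\phi$ of any minimizer obeys
$$
e[\phi]/\mathcal E+\langle j_1,\mathcal K_0j_1\rangle\lesssim\zeta+1/\Lambda,\qquad \|n\|^2\lesssim n_* .\tag{21}
$$
The constraint $e\le\mathcal E$ is thus inactive, and $L_-\phi=0$. Since $W\in L^2$, the function $\phi$ is continuous and strictly positive, the minimizer has constant phase, and $L_-\ge0$ has kernel spanned by $\phi$.

At $\sigma=0$ we have $K\ge0$ and $\mu_0/2<1$, so the constraint excludes no state of lower energy. The energy is then convex in $\rho$, and $\phi$ is the ground state.

*Uniform convergence.* From $j=\bar\alpha^2\,\mathrm{sech}^2\beta/n_*$ and $w^2e\lesssim\Lambda$ we get
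$$\|j'\|^2\lesssim\Lambda\|j\|_\infty+1\lesssim\Lambda\|j'\|^{1/2}+1,$$
so $\|j'\|\lesssim\Lambda$. Equation (21) controls $j_1$ in $H^{1/2}$. Splitting its Fourier integral at $|p|=\Lambda^4$, in the manner of Brezis and Gallouët [18], gives
$$\|j_1\|_\infty\lesssim[(\zeta+1/\Lambda)\ln\Lambda]^{1/2}+1/\Lambda\to0 .$$

On $|t|\le\frac12$, axial symmetry, Eq. (11) and the one-dimensional Sobolev inequality along a meridian give $\int\phi_\perp^2d\xi\lesssim e/R=o(n_*)$. Since $n_\phi=\alpha^2+\int\phi_\perp^2d\xi$, we obtain
$$
\frac{n_\phi}{n_*}=\nu_\sigma(X)+o(1),\qquad\frac{\alpha^2}{n_*}=\nu_\sigma(X)+o(1),\qquad\text{uniformly for }|t|\le\tfrac12 .\tag{22}
$$
Replacing $X$ by $z/w$ changes $\nu_\sigma$ by $O(\sqrt\lambda)$. This proves part 1, apart from uniqueness and continuity.

We also need the size of the mean field. By (18), (20) and (21), both $B\gamma\|\rho\|^2$ and $\langle\rho,K\rho\rangle$ are at most $C\mathcal E$. The same then holds for $B\langle\rho,P\rho\rangle$. Using $P^2\le P$,
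$$
\|W\|^2\lesssim B\mathcal E\lesssim\zeta^2,\qquad \mu-E_0=e+\langle\rho,K\rho\rangle\le C\mathcal E\lesssim\zeta\lambda .\tag{23}
$$

### C. Stability of the normal BEC

The next lemma shows that any density perturbation is close to a thin layer unless it costs much kinetic energy. Put $\Phi=\phi/\chi$ and $\bar\Phi=\min(\Phi,F)$.

**Lemma 2.** Let $u$ have azimuthal number $m$. Put $v=\bar\Phi u$, $n=\alpha_v$, and write $\phi u=n\chi^2+\eta_1$. With $\mathcal N[n]=\int(t^2+\lambda)|n|^2dS$,
$$
B\Delta\lesssim\zeta\big(\mathcal L+B\mathcal N[n]\big).\tag{24}
$$

*Proof.* We first claim that
$$
\|v\|_4^2\lesssim e[v]+\mathcal N[n].\tag{25}
$$
For $v_\perp$ this is the Sobolev inequality. Split $n$ smoothly into parts supported in $|t|\ge\frac14$ and in $|t|\le\frac12$. The first is bounded by the Sobolev inequality on $S$. The second, $n_1$, has axially symmetric modulus, so the one-dimensional Gagliardo–Nirenberg inequality gives
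$$\|n_1\|_4^2\lesssim R^{-1/2}\|n_1\|^{3/2}\|\nabla n_1\|^{1/2}\lesssim\|\nabla n_1\|^2+\lambda\|n_1\|^2 .$$
This proves (25).

By density we may take $u$ smooth with compact support. Put $f=u/\phi$ and
$$Y=\int\chi^2\bar\Phi^2|f|^2|\nabla\Phi|^2,\qquad I=\int(\mu-E_0-W)|v|^2 .$$
The stationary equation reads $\nabla\cdot(\chi^2\nabla\Phi)=2(W+E_0-\mu)\chi^2\Phi$. Testing it with $\Phi\bar\Phi^2|f|^2$ gives $\frac12Y\le F\sqrt{2\mathcal LY}+I$, so $Y\le8F^2\mathcal L+4I$. By (9),
$$e[v]=\tfrac12\int\rho\,|\nabla(\bar\Phi f)|^2+I\le2F^2\mathcal L+Y+I\le10F^2\mathcal L+5I .$$
Equations (23) and (25) give $I\le C\zeta(e[v]+\mathcal N[n])$. Hence $e[v]\lesssim F^2\mathcal L+\zeta\mathcal N[n]$.

Finally, $\eta_1=\chi v_\perp+(\phi-F\chi)_+v/F$, and $(\phi-F\chi)_+\le|\phi_1|$. Since $\|\phi_1\|_4^2/F^2\lesssim\zeta$, Eqs. (11) and (25) give $\Delta\lesssim e[v]+\zeta\mathcal N[n]$. Now use $BF^2\asymp\zeta$. ∎

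*Uniqueness.* Let $\phi$ and $\tilde\phi$ be positive minimizers. Put $u=\tilde\phi-\phi$ and $\eta=\tilde\rho-\rho=\phi u+\tilde\phi u$. Expanding $E$ exactly about each minimizer gives $\mathcal L=\tilde{\mathcal L}=-\frac12\langle\eta,K\eta\rangle$.

Apply Lemma 2 to $\phi u$ and to $\tilde\phi u$. Both are bounded pointwise by $|\eta|$, so $\mathcal N[n]+\mathcal N[\tilde n]\lesssim\mathcal N[n+\tilde n]+\Delta+\tilde\Delta$. Thus (24) holds for $\eta$ with layer density $n+\tilde n$. Equation (13), with $\kappa=0$ and a small fixed $\varepsilon$, gives $\langle\eta,K\eta\rangle\ge-o(1)\mathcal L$. Therefore $\mathcal L=0$ and $\tilde\phi=\phi$. Continuity in $a$ follows by compactness, which completes part 1.

*The stable side.* Assume $\sigma\le2\sigma_c$, so that $\nu_\sigma(0)\to\nu_0(0)$. The azimuthal part of (9) gives
$$\mathcal L\ge\frac{m^2}{2}\int\frac{|u|^2}{s^2}\,d^3r\ge\frac{m^2}{2R^2}\int dS\int|u|^2dr .$$
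On each ray, the Cauchy–Schwarz inequality and $\chi\bar\Phi\le\min(\phi,F\chi)$ give
$$|n|^2\le(n_\phi+CF^2/R)\int|u|^2dr .$$
We keep only $|t|\le\frac12$ and use (22), together with $m^2/R^2=\kappa^2\mathcal E/3\Lambda$. The result is
$$
\tfrac12\mathcal L\ge[1-o(1)]\,\mathcal E\,A(\kappa)\Big(\|j\|^2-\frac{4\|tn\|^2}{n_*}\Big),\qquad A(\kappa)=\min\Big(\frac{\kappa^2}{4\Lambda'},\,2\sigma_c\Big).\tag{26}
$$

Let $b(\kappa)$ be the lowest eigenvalue of $\mathcal K_\kappa$, and fix a small $\varepsilon$. Combine (13) and (24) with $1-\varepsilon$ times (26). All errors proportional to $\|tn\|^2$ are $o(B)\|tn\|^2$ and are absorbed by $\varepsilon B\|tn\|^2$. Since $\zeta=o(\sigma_c)$,
$$
Q(u)\ge\mathcal E\big\{(1-C\varepsilon)[A(\kappa)+b(\kappa)]-(1+C\varepsilon)\sigma-o(\sigma_c)\big\}\|j\|^2+\tfrac14\varepsilon\mathcal L,\tag{27}
$$
uniformly in $m$.

The function $b$ is positive and nonincreasing. After rescaling, $\sqrt\kappa\,\mathcal K_\kappa$ becomes $X^2+p^2(1+\kappa^{-3/2}p^2)^{-1/2}$, which increases to $X^2+p^2$ as $\kappa\to\infty$. Hence $\sqrt\kappa\,b(\kappa)\to1$. For bounded $\kappa$ we have $b\gg\sigma_c$, and for large $\kappa$ the sum $A+b$ reproduces (7). In all cases,
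$$A+b\ge[1-o(1)]\,\sigma_c\min\Big\{2,\ \frac{x^2+4x^{-1/2}}5\Big\},\qquad x=\kappa/\kappa_c .$$
The last fraction has its only minimum, equal to $1$, at $x=1$.

If $\sigma\le(1-\delta)\sigma_c$ and $\varepsilon$ is small, then $Q\ge\varepsilon\mathcal L/4$ in every sector. The operator $L_-$ has a gap above its simple zero eigenvalue, so the second variation is coercive on perturbations orthogonal to $\phi$. Also $L_\pm\ge0$, so all frequencies are real. This proves part 2. If $\sigma/\sigma_c\to1$, the same bound applies to every sector with $x$ bounded away from $1$. This proves the last assertion of the theorem.

*The unstable side.* Take $m=\lceil m_c\rceil$, so that $\kappa/\kappa_c\to1$. Choose a real smooth $j_0$ of compact support with $\int(X^2j_0^2+j_0'^2)\le(1+\varepsilon)\int j_0^2$, and put $j(X)=j_0(\kappa^{1/4}X)$. Then
$$
\sigma_c\|j\|^2\asymp\Lambda^{-3/10}\gg\zeta+1/\Lambda .\tag{28}
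$$
On the support of $j$, Eq. (22) gives $\alpha^2=n_*[\nu_\sigma(0)+o(1)]$.

Let $\Gamma(r)$ rise smoothly from $0$ at $R/4$ to $1$ at $R/2$. Take $u=\phi f$ with $f=\Gamma n/\alpha^2$, which is bounded. Then $\phi u=n\chi^2+\eta_1$, where
$$\eta_1=f(\rho-\alpha^2\chi^2)-(1-\Gamma)n\chi^2 .$$
By (18) and the Gaussian decay of $\chi$, we have $B\|\eta_1\|^2\lesssim\zeta\mathcal E$. Also $B\|\nabla n\|^2\lesssim\mathcal E\lambda\kappa^2\|j\|^2$. By (28) and $\lambda\Lambda\to0$, both terms are $o(\mathcal E\sigma_c\|j\|^2)$. In (14),
$$\lambda^{-1}\|j\sinh\beta\|^2+T\le[1+\varepsilon+o(1)]\,\kappa^{-1/2}\|j\|^2 .$$

Now consider $\frac12\mathcal L=\frac14\int\rho|\nabla f|^2$. On the relevant rays, $\int\rho\,\Gamma^2dr=[1+o(1)]\alpha^2$. The azimuthal derivative therefore contributes
$$[1+o(1)]\,\frac{\mathcal E\kappa^2\|j\|^2}{12\Lambda\nu_\sigma(0)} .$$
The meridional derivative of $n$ gives a term smaller by a factor $O(\kappa^{-3/2})$. The derivatives of $\alpha$ and $\Gamma$ give $O(e[\phi]+R^{-2})$, which is negligible by (21) and (28). Thus
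$$
Q(u)\le\mathcal E\|j\|^2\Big\{(1+C\varepsilon)\Big[\frac{\kappa^2}{12\Lambda\nu_\sigma(0)}+\kappa^{-1/2}\Big]-(1-C\varepsilon)\sigma+o(\sigma_c)\Big\}.\tag{29}
$$

Along a subsequence with $\sigma\to0$, the square bracket equals $[1+o(1)]\sigma_c$. Along one with $\sigma$ bounded away from zero, it is $O(\sigma_c)=o(\sigma)$. In either case $Q(u)<0$ if $\sigma\ge(1+\delta)\sigma_c$ and $\varepsilon$ is small.

In this sector $L_-$ is strictly positive with compact resolvent, and $L_+\ge\frac12L_--\text{const}$. The quotient $\langle u,L_+u\rangle/\langle u,L_-^{-1}u\rangle$ therefore attains a negative minimum $-\Omega^2$. Its minimizer solves $L_-L_+u=-\Omega^2u$ and gives a mode growing at the rate $\Omega$. This proves part 3. ∎

### D. Vortex dipolar BEC

Reference [9] reports that a singly quantized vortex along $z$ has almost the same density and stability line. Our estimates confirm this for the profile and for the roton.

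For a state $\phi e^{i\theta}$ the energy gains the term $\int\rho/2s^2$. This term is nonnegative, and it is $O(R^{-2})$ for the trial state in (20). So a minimizer over the same set exists and satisfies (21)–(23). The operator $L_-$ gains the potential $1/2s^2$. This only lowers $I$ in Lemma 2, whose proof now uses functions supported off the axis. Hence (27) and (29) remain valid.

The second variation for $e^{i\theta}(u_1+iu_2)$ is
$$2Q(u_1)+\langle u_2,L_-u_2\rangle+2\int s^{-2}u_1\,\partial_\theta u_2 .$$
Taking $u_2=0$ in this expression and using (29) shows that the vortex is not a local energy minimum for $\sigma\ge(1+\delta)\sigma_c$.

For $|m|\ge3$ the last two terms add up to at least $-2\|u_1/s\|^2\ge-4\mathcal L/m^2$. The effect is to multiply $\mathcal L$ in (9) by $1-4/m^2\ge5/9$. This factor tends to $1$ unless $\kappa\to0$, and in that case (26) is not needed. So for $\sigma\le(1-\delta)\sigma_c$ the second variation is nonnegative for $m=0$ and all $|m|\ge3$. We make no claim about $|m|=1,2$, which include displacements of the cores.

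## IV. Conclusion

We have obtained an asymptotically exact stability line for a dipolar BEC in a thin spherical shell, with a proof on both sides of the threshold. Curvature and the long-range field together confine the atoms to a belt with the Airy profile (6). The belt remains metastable for $a<a_{dd}$ until an angular roton with $m\simeq0.888\,(Na_{dd}/R)^{2/5}(R/\ell)^{1/3}$ softens. The wavelength of this roton is much larger than the thickness of the shell and much smaller than the width of the belt.

The result holds within mean-field theory and concerns the branch that continues the ground state from $a=a_{dd}$. It does not exclude other metastable states, and we have not estimated $\Lambda_0$. We expect the restriction $\Lambda\le(R/\ell)^{1/8}$ to be technical, but have not removed it. Small values of $\Lambda$ and the ring traps of Ref. [9] are not covered.
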